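\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{{\L}ojasiewicz exponent and Newton polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

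\begin{abstract}
We give a formula for the {\L}ojasiewicz exponent of a Newton non-degenerate
isolated singularity $f:(\CC^n,0)\to(\CC,0)$ in terms of volumes attached to its
Newton polyhedron. The formula holds for every $n$; earlier ones required $n\le3$.
We also compute all of Teissier's polar invariants of $f$, and we show that both
inequalities in a conjecture of Brzostowski, Krasi\'nski and Oleksik fail for
$n\ge4$. One step of the proof applies to every isolated singularity that is not
Morse: the linear forms whose largest polar quotient does not give the
{\L}ojasiewicz exponent make up a proper linear subspace.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $f:(\CC^n,0)\to(\CC,0)$ be a holomorphic germ with an isolated critical point
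at the origin. Two basic numbers measure the vanishing of its gradient. One is
the Milnor number $\mu(f)$, the local degree of $\nabla f$. The other is the
{\L}ojasiewicz exponent $\Lo(f)$, the least $\theta$ for which an inequality
\[
|\nabla f(x)|\ge c\,|x|^{\theta},\qquad c>0,
\]
holds near the origin. It is a rational number \cite{LT}, and it governs
topological determinacy: the degree of $C^0$-sufficiency of $f$ is
$\lfloor\Lo(f)\rfloor+1$ \cite{Te}.

\medskip

Teissier related this exponent to polar curves. The polar curve of $f$ with
respect to a linear form $l$ is the locus where $df$ is a multiple of $dl$. Each
of its branches $\gamma$ outside $\{l=0\}$ has a polar quotient
$\ord(f\circ\gamma)/\ord(l\circ\gamma)$, and each quotient carries a weight (see
Definition \ref{def:polar}).

\begin{theorem}[\cite{Te}]\label{thm:teissier}
For $l$ in a non-empty Zariski open set of linear forms, $f|_{l=0}$ has an
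isolated critical point, and the polar quotients and their weights are
independent of $l$. These quotients are at least $2$, and the largest one is
$\Lo(f)+1$.
\end{theorem}

When $f$ is non-degenerate with respect to its Newton polyhedron $\Gamma_+(f)$,
Kouchnirenko \cite{Ko} expressed $\mu(f)$ as an alternating sum of volumes.
Arnold asked for such descriptions of the other discrete invariants
\cite[Problem 1975-1]{Ar}. For $\Lo(f)$, estimates were obtained by Lichtin
\cite{Li}, Fukui \cite{Fu}, Abderrahmane \cite{Ab}, Bivi\`a-Ausina \cite{BA},
Oleksik \cite{Ol} and Oka \cite{Ok}, and the weighted homogeneous case was solved
in \cite{KOP,Br15}. Brzostowski \cite{Br19} proved that $\Lo(f)$ depends only on
$\Gamma_+(f)$, without giving its value.

\medskip

Exact formulas are due to Lenarcik for $n=2$, and to Brzostowski, Krasi\'nski and
Oleksik for $n=3$. By a \emph{facet} we mean a compact face of $\Gamma_+(f)$ of
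dimension $n-1$. Its \emph{intercepts} are the numbers $q_1,\dots,q_n$ such that
its affine span contains the points $q_ie_i$. A facet is \emph{exceptional} with
respect to the $i$-th axis if, for some $j\ne i$ and $k\geq1$, one of its vertices is
$ke_i+e_j$ and all the others have $j$-th coordinate zero. It is exceptional if
this happens for some $i$.

\begin{theorem}[\cite{Len,BKO23}]\label{thm:low}
Let $n\in\{2,3\}$ and let $f$ be non-degenerate with an isolated critical point.
If $\Gamma_+(f)$ has a non-exceptional facet, then $\Lo(f)+1$ is the largest
intercept of the non-exceptional facets.
\end{theorem}

\begin{conjecture}[\cite{BKO12}]\label{conj}
Theorem \ref{thm:low} holds for every $n$.
\end{conjecture}

To our knowledge, no formula for $\Lo(f)$ has been available for $n\ge4$. The
purpose of this paper is to prove one.

\medskip

Our starting point is an idea of Dalbelo and Hartmann \cite[Section 3]{DH}. They
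combined the L\^e--Greuel type formula of Dutertre and Grulha \cite{DG} with the
work of Matsui and Takeuchi \cite{MT}, and so wrote the number of Morse points of
a second function on the Milnor fiber of $f$ as a signed sum of volumes over
torus orbits. If the second function is linear, its critical points lie on a polar
curve, so they can be sorted by their polar quotients. We show that the volumes
can be sorted in the same way.

\medskip

The result is the following. For $\emptyset\ne I\subset\{1,\dots,n\}$, let $\FF_I$
be the set of compact faces of $\Gamma_+(f)\cap\RR^I$ of dimension $|I|-1$. For
$S\in\FF_I$, let $q_i(S)$ be its intercept on the $i$-th axis and let $V(S)$ be the
normalized volume of $\conv(\{0\}\cup S)$. Put
\begin{equation}\label{eq:m}
m_i(q)=\sum_{I\ni i}(-1)^{n-|I|}\sum_{S\in\FF_I,\ q_i(S)=q}V(S).
\end{equation}
If $f$ is non-degenerate and its critical point is isolated and not Morse, then
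(Theorem \ref{thm:main})
\begin{equation}\label{eq:intro}
\Lo(f)+1=\max\{\,q\ ;\ m_i(q)\ne0\text{ for some }i\,\}.
\end{equation}
The polyhedron need not be convenient or simplicial.

\medskip

The numbers $m_i(q)$ describe the polar curves of the coordinate functions.
These functions are not generic, so Theorem \ref{thm:teissier} does not apply to
them. We therefore prove that, for any isolated singularity which is not Morse
and in any coordinates, $\Lo(f)+1$ is a polar quotient of one of the coordinate
functions. For $n=2$, polar quotients with respect to arbitrary linear forms are
well understood \cite{KL,Pl01}. In general we use characteristic polynomials,
as P{\l}oski does in \cite{Pl88}, together with the Legendre transform of $f$.

\medskip

Section \ref{sec:gen} collects the facts we need on polar curves and Newton
polyhedra. Section \ref{sec:polar} treats non-generic linear forms. In Section
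\ref{sec:formula} we prove \eqref{eq:intro}. In Section \ref{sec:inv} we compute
all the generic polar quotients and their weights by mixed volumes. Section
\ref{sec:ex} contains examples; they show that for every $n\ge4$ the value
predicted by Conjecture \ref{conj} can be too large or too small, by any amount.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalities: polar curves and Newton polyhedra}\label{sec:gen}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $n\ge2$, and an \emph{isolated singularity} is a holomorphic germ
$f:(\CC^n,0)\to(\CC,0)$ having the origin as an isolated critical point. We write
$\nabla f=(\partial_1f,\dots,\partial_nf)$ and $\langle a,x\rangle=\sum a_jx_j$.
If $f$ is Morse, then $\Lo(f)=1$. Otherwise $\nabla f=O(|x|^2)$ on the kernel of
the Hessian, so $\Lo(f)\ge2$. By finite determinacy, adding terms of sufficiently
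high order to $f$ changes neither $\mu(f)$ nor $\Lo(f)$.

\subsection{Polar curves}

Let $f$ be an isolated singularity and $l=\langle a,\cdot\rangle$ a non-zero linear
form. The \emph{polar curve} is the complex space germ
\[
P_l=(\nabla f)^{-1}(\CC a).
\]
Since $\nabla f$ is finite, $P_l$ is a complete intersection curve, possibly
non-reduced. For instance, $P_{x_1}$ is defined by
$\partial_2f=\dots=\partial_nf=0$. We identify each branch of $P_l$ with its
normalization $\gamma:(\CC,0)\to(\CC^n,0)$, and we denote by $n_\gamma$ the
multiplicity of $P_l$ along it.

Write $\nabla f\circ\gamma=\lambda_\gamma\,a$. Then $\lambda_\gamma\not\equiv0$,
$\lambda_\gamma(0)=0$ and $(f\circ\gamma)'=\lambda_\gamma\,(l\circ\gamma)'$.

\begin{definition}\label{def:polar}
If $l\circ\gamma\not\equiv0$, the \emph{polar quotient} of $\gamma$ is
\begin{equation}\label{eq:quot}
q_\gamma=\frac{\ord(f\circ\gamma)}{\ord(l\circ\gamma)}
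=1+\frac{\ord\lambda_\gamma}{\ord(l\circ\gamma)}.
\end{equation}
The \emph{weight} of a number $q$ is
\[
p_{f,l}(q)=\sum_{q_\gamma=q}n_\gamma\ord(f\circ\gamma).
\]
We denote by $Q(f,l)$ the largest polar quotient, and we put $Q(f,l)=1$ if there
is none. For $l$ generic as in Theorem \ref{thm:teissier}, we write $p_f=p_{f,l}$.
\end{definition}

The total weight $\sum_qp_{f,l}(q)$ is the number of critical points of $l$ on the
Milnor fiber of $f$, counted with multiplicities.

Suppose that $f|_{l=0}$ has an isolated critical point. Then no branch of $P_l$ lies in
$\{l=0\}$. Put $\delta_\gamma=n_\gamma\ord(l\circ\gamma)$. Intersecting $P_l$ with
$\{l=0\}$, and computing the degree of $\nabla f:P_l\to\CC a$, we get
\begin{equation}\label{eq:LG}
\sum_\gamma\delta_\gamma=\mu(f|_{l=0}),\qquad
\sum_\gamma\delta_\gamma(q_\gamma-1)=\sum_qp_{f,l}(q)\Big(1-\frac1q\Big)=\mu(f).
\end{equation}
The sum of these two equalities is the L\^e--Greuel formula for $f$ and $l$.

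\subsection{Newton polyhedra}

Let $f=\sum c_vx^v$ with $f(0)=0$. The \emph{Newton polyhedron} $\Gamma_+(f)$ is
the convex hull of the sets $v+\RR^n_{\ge0}$ with $c_v\ne0$. For
$w\in\RR^n_{>0}$, let $f_w$ be the sum of the non-zero terms of $f$ for which
$\langle w,v\rangle$ is minimal. The polynomials $f_w$ correspond to the compact
faces of $\Gamma_+(f)$, so there are finitely many.

\begin{definition}
The germ $f$ is \emph{non-degenerate} if no $f_w$ has a critical point in
$(\CC^*)^n$. It is \emph{convenient} if $\Gamma_+(f)$ meets every coordinate axis.
\end{definition}

The orbits of $(\CC^*)^n$ in $\CC^n$ are indexed by the subsets
$I\subset\{1,\dots,n\}$. Let $f^I$ be the restriction of $f$ to the orbit closure
$\CC^I=\{x_j=0\text{ for }j\notin I\}$. Its Newton polyhedron is
$\Gamma_+(f)\cap\RR^I$, and a non-zero $f^I$ is non-degenerate when $f$ is.

For $I\neq\emptyset$, let $\FF_I=\FF_I(f)$ be the set, possibly empty, of compact
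faces of $\Gamma_+(f)\cap\RR^I$ of dimension $|I|-1$. The affine span of
$S\in\FF_I$ has an equation
\[
\sum_{i\in I}\frac{v_i}{q_i(S)}=1,
\]
where the \emph{intercepts} $q_i(S)$ are positive rational numbers. The integer
$V(S)$ is $|I|!$ times the Euclidean volume of $\conv(\{0\}\cup S)$ in $\RR^I$. We
define $m_i(q)=m_i(f;q)$ by \eqref{eq:m}. It is zero unless $q$ is one of the
finitely many intercepts.

\begin{theorem}[\cite{Ko}]\label{thm:K}
Let $f$ be convenient and non-degenerate, with a critical point at the origin.
Then this critical point is isolated and
\[
\mu(f)=\sum_{I}(-1)^{n-|I|}\,V_I(\Gamma_+(f)).
\]
Here $V_\emptyset=1$, and for $I\ne\emptyset$ the number $V_I(\Gamma)$ is $|I|!$
times the volume of $\RR^I_{\ge0}\setminus\Gamma$.
\end{theorem}

Note that $V_I(\Gamma_+(f))=\sum_{S\in\FF_I}V(S)$ for $f$ convenient and
$I\ne\emptyset$. We also need the following standard fact.

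\begin{lemma}\label{lem:generic}
If $f$ is non-degenerate and $v\ne0$, then $f+cx^v$ is non-degenerate for all but
finitely many $c\in\CC$.
\end{lemma}

\begin{proof}
Discard $c=0$ and $c=-c_v$. Then $(f+cx^v)_w$ is one of $f_w$, $cx^v$ and
$f_w+cx^v$, and only the last can have a critical point in $(\CC^*)^n$. By Euler's
identity it vanishes at such a point. Hence $-c$ is a critical value of the Laurent
polynomial $x^{-v}f_w$. There are finitely many such values.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The {\L}ojasiewicz exponent and non-generic polar curves}\label{sec:polar}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we determine the linear forms for which the last assertion of
Theorem \ref{thm:teissier} holds. Non-degeneracy is not assumed.

\begin{theorem}\label{thm:linear}
Let $f$ be an isolated singularity which is not Morse. Put $\alpha=1/\Lo(f)$ and
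\[
W=\{a\in\CC^n\ ;\ \langle a,x\rangle=o(|\nabla f(x)|^{\alpha})\text{ as }x\to0\}.
\]
Then $W$ is a proper linear subspace of $\CC^n$. For a non-zero linear form
$l=\langle a,\cdot\rangle$ we have $Q(f,l)\le\Lo(f)+1$, with equality if and only
if $a\notin W$.
\end{theorem}

\begin{proof}
It is clear that $W$ is a linear subspace, and by hypothesis $\alpha<1$. Choose a
neighborhood $U$ of $0$ and a ball $B$ centered at $0$ such that
$\nabla f:U\to B$ is proper and finite of degree $\mu=\mu(f)$, and
\begin{equation}\label{eq:loj}
|x|\le C\,|\nabla f(x)|^{\alpha}\qquad\text{for all }x\in U.
\end{equation}

\smallskip
\emph{Step 1: $W$ is proper.} For $a\in\CC^n$ consider the characteristic
polynomial
\[
\chi_a(y,T)=\prod_{\nabla f(x)=y}\big(T-\langle a,x\rangle\big)
=T^\mu+\sum_{k=1}^{\mu}b_k(y)\,T^{\mu-k},
\]
where the points $x$ are repeated according to their multiplicities. The $b_k$ are
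holomorphic on $B$, and $\ord b_k\ge k\alpha$ by \eqref{eq:loj}. Let $\chi^0_a$ be
the polynomial obtained by replacing each $b_k$ by its homogeneous part of degree
$k\alpha$, which is zero if $k\alpha\notin\ZZ$. For real $s\to0^+$ we have
\begin{equation}\label{eq:limit}
s^{-\mu\alpha}\chi_a(sy,s^\alpha T)\longrightarrow\chi_a^0(y,T),
\end{equation}
coefficientwise and uniformly for $y$ in compact sets.

If $a\in W$, then $b_k=o(|y|^{k\alpha})$ for all $k$, so $\chi^0_a=T^\mu$.
Conversely, if $\chi^0_a=T^\mu$, there is $\beta>\alpha$ with $\ord b_k\ge k\beta$
for all $k$. The roots of $\chi_a(y,\cdot)$ are bounded by
$2\max_k|b_k(y)|^{1/k}$, so $\langle a,x\rangle=O(|\nabla f(x)|^\beta)$. Thus
\begin{equation}\label{eq:W}
a\in W\iff\chi^0_a=T^\mu .
\end{equation}
If $W$ were $\CC^n$, the same argument applied to a basis would give
$|x|=O(|\nabla f(x)|^\beta)$ for some $\beta>\alpha$. This contradicts the
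minimality of $\Lo(f)$.

\smallskip
\emph{Step 2: reformulation.} On a branch $\gamma$ of $P_l$, the inequality
\eqref{eq:loj} gives $\ord(l\circ\gamma)\ge\alpha\ord\lambda_\gamma$. By
\eqref{eq:quot} we get $Q(f,l)\le\Lo(f)+1$, and the inequality is strict if and
only if
\begin{equation}\label{eq:small}
l(x)=o(|\nabla f(x)|^\alpha)\qquad\text{as $x\to0$ in $P_l$}.
\end{equation}
This holds when $a\in W$. From now on we assume \eqref{eq:small} and $a\notin W$,
and we look for a contradiction.

\smallskip
\emph{Step 3: an upper bound for the Legendre transform.} Put
\[
\varphi(x)=\langle x,\nabla f(x)\rangle-f(x),\qquad\text{so that}\qquad
d\varphi=\langle x,d\nabla f\rangle .
\]
The preimage under $\nabla f$ of the intersection of $B$ with a complex affine line
is a curve, whose normalization is a finite branched covering of a disc. Hence a
segment $y(t)$, $t_0\le t\le t_1$, in $B$ lifts to a continuous path $x(t)$ in $U$,
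starting at any prescribed point over $y(t_0)$. The lift is analytic except at
finitely many values of $t$, and therefore
\begin{equation}\label{eq:int}
\varphi(x(t_1))-\varphi(x(t_0))=\int_{t_0}^{t_1}\langle x(t),y'(t)\rangle\,dt .
\end{equation}

Fix $y_0\in\CC^n$ and $\tau>0$. Let $s>0$ be small and let
$\nabla f(x)=s(y_0+\tau a)$. Starting at $x$, lift the segment from
$s(y_0+\tau a)$ to $s\tau a$, and then the segment from $s\tau a$ to $0$. The path
ends at the origin, where $\varphi=0$. By \eqref{eq:loj}, the integral
\eqref{eq:int} over the first segment has modulus at most
$Cs^{1+\alpha}|y_0|(|y_0|+\tau|a|)^\alpha$. The lift of the second segment lies in
$P_l$, and $y'$ is a multiple of $a$ there, so by \eqref{eq:small} its integral is
$o(s^{1+\alpha})$. We conclude that
\begin{equation}\label{eq:upper}
\limsup_{s\to0^+}\ s^{-1-\alpha}\max_{\nabla f(x)=s(y_0+\tau a)}|\varphi(x)|
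\ \le\ C\,|y_0|\,(|y_0|+\tau|a|)^\alpha .
\end{equation}

\smallskip
\emph{Step 4: a lower bound.} By \eqref{eq:W} we can choose $y_0$ with
$\chi^0_a(y_0,T)\ne T^\mu$. The polynomial
\[
R(\tau,T)=\chi_a^0(y_0+\tau a,T)\in\CC[\tau][T]
\]
is monic in $T$, and one of its other coefficients is a non-zero polynomial in
$\tau$. So its roots do not all tend to $0$ as $\tau\to+\infty$. Choose $\tau_0>0$
such that, for real $\tau\ge\tau_0$, the distinct roots are given by convergent
Puiseux series at infinity and never meet. One of them has the form
\[
\rho(\tau)=c\,\tau^\kappa(1+o(1)),\qquad c\ne0,\quad\kappa\ge0 .
\]

Fix $\tau_1>\tau_0$. For $y=y_0+\tau a$, the roots of the left side of
\eqref{eq:limit} are the numbers $s^{-\alpha}l(x)$ with
$\nabla f(x)=s(y_0+\tau a)$. Hence there are points $x_s(\tau_0)$ over
$s(y_0+\tau_0a)$ such that $s^{-\alpha}l(x_s(\tau_0))\to\rho(\tau_0)$. Extend them
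to lifts $x_s(\tau)$ of the segments $s(y_0+\tau a)$, $\tau_0\le\tau\le\tau_1$.

By \eqref{eq:limit}, the distance from $s^{-\alpha}l(x_s(\tau))$ to the set of roots
of $R(\tau,\cdot)$ tends to zero uniformly on $[\tau_0,\tau_1]$. On this interval
the distinct roots stay a fixed distance apart. Since $x_s$ is continuous,
$s^{-\alpha}l(x_s(\tau))$ converges uniformly to $\rho(\tau)$. Now \eqref{eq:int}
gives
\[
s^{-1-\alpha}\big(\varphi(x_s(\tau_1))-\varphi(x_s(\tau_0))\big)
=\int_{\tau_0}^{\tau_1}s^{-\alpha}l(x_s(\tau))\,d\tau
\longrightarrow\int_{\tau_0}^{\tau_1}\rho(\tau)\,d\tau .
\]
Comparing with \eqref{eq:upper}, we obtain, for every $\tau_1>\tau_0$,
\[
\Big|\int_{\tau_0}^{\tau_1}\rho(\tau)\,d\tau\Big|
\le2C\,|y_0|\,(|y_0|+\tau_1|a|)^\alpha .
\]
As $\tau_1\to\infty$, the left side is asymptotic to
$|c|\tau_1^{\kappa+1}/(\kappa+1)$. This is impossible, because
$\kappa+1\ge1>\alpha$.
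\end{proof}

A proper linear subspace cannot contain a basis, so we obtain the following.

\begin{corollary}\label{cor:coord}
If $f$ is an isolated singularity which is not Morse, then
\[
\Lo(f)+1=\max_{1\le i\le n}Q(f,x_i).
\]
\end{corollary}

The inequality $Q(f,l)\le\Lo(f)+1$ of Step 2 holds for Morse germs too. The
corollary does not: for $f=x_1x_2$ the curve $P_{x_i}$ lies in $\{x_i=0\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The {\L}ojasiewicz exponent and torus orbits}\label{sec:formula}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now identify the numbers $m_i(q)$ with the weights of the polar quotients of
$x_i$, and we deduce the formula for $\Lo(f)$.

\subsection{Polar quotients of a coordinate function}

Polar quotients can be detected by adding a power of the linear form to $f$. This
device goes back to Iomdin, L\^e and Teissier \cite{Le,Te}. We use it after a
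ramified covering, in order to allow rational exponents.

\begin{lemma}\label{lem:iomdin}
Let $f$ be an isolated singularity such that $f|_{x_1=0}$ has an isolated
critical point. Let $k\ge2$ and $b\ge1$ be integers such that $N=k/b$ is not a polar
quotient of $x_1$, and let $c\ne0$. Then
$h=f(x_1^b,x_2,\dots,x_n)+c\,x_1^k$ is an isolated singularity, and
\[
\mu(h)+\mu(f|_{x_1=0})=b\sum_qp_{f,x_1}(q)\,\min\Big(1,\frac Nq\Big).
\]
\end{lemma}

\begin{proof}
The curve $P_{x_1}$ is finite over the $x_1$-line, and its branch $\gamma$, counted
with multiplicity, has degree $\delta_\gamma$. The complete intersection curve
$P'=\{\partial_2h=\dots=\partial_nh=0\}$ is its pull-back under $x_1\mapsto x_1^b$.
So the branches of $P'$ over $\gamma$, counted with multiplicities, also have total
degree $\delta_\gamma$.

On any of these branches $\ord h=\min(k,bq_\gamma)\ord x_1$, because
$k\ne bq_\gamma$. Moreover $dh=\partial_1h\,dx_1$ there, so
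$\ord\partial_1h=(\min(k,bq_\gamma)-1)\ord x_1$. The number $\mu(h)$ is the
intersection number of $P'$ with $\{\partial_1h=0\}$. Therefore
\[
\mu(h)=\sum_\gamma\delta_\gamma\big(\min(k,bq_\gamma)-1\big).
\]
It remains to use \eqref{eq:LG} and
$p_{f,x_1}(q)=q\sum_{q_\gamma=q}\delta_\gamma$.
\end{proof}

\begin{theorem}\label{thm:graded}
Let $f$ be a convenient non-degenerate isolated singularity. Then
$p_{f,x_i}(q)=m_i(q)$ for all $i$ and all $q>0$.
\end{theorem}

\begin{proof}
Take $i=1$. The germ $f|_{x_1=0}$ is convenient and non-degenerate, so its critical
point is isolated. For real $N>0$, let $\Gamma_N$ be the convex hull of
$\Gamma_+(f)$ and $Ne_1+\RR^n_{\ge0}$.

If $1\notin I$, then $\Gamma_N\cap\RR^I=\Gamma_+(f)\cap\RR^I$. If $1\in I$, then
$\Gamma_N\cap\RR^I$ is obtained from $\Gamma_+(f)\cap\RR^I$ by attaching the pyramids
with apex $Ne_1$ over the faces of codimension one that are visible from $Ne_1$. The
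non-compact faces lie in coordinate hyperplanes and are not visible. A face
$S\in\FF_I$ is visible exactly when $q_1(S)>N$, and its pyramid then has normalized
volume $(1-N/q_1(S))V(S)$. Hence
\begin{equation}\label{eq:pyr}
V_I(\Gamma_N)=\sum_{S\in\FF_I}V(S)\min\Big(1,\frac N{q_1(S)}\Big)
\qquad\text{if }1\in I.
\end{equation}

Let $N=k/b$ and $h$ be as in Lemma \ref{lem:iomdin}. The germ
$f(x_1^b,x_2,\dots,x_n)$ is non-degenerate, since the substitution is a local
isomorphism of the torus. By Lemma \ref{lem:generic}, for general $c$ the germ $h$ is
non-degenerate. Its Newton polyhedron is obtained from $\Gamma_N$ by multiplying the
first coordinate by $b$.

Apply Theorem \ref{thm:K} to $h$. The terms with $1\notin I$ add up to
$-\mu(f|_{x_1=0})$, by the same theorem in $n-1$ variables. The other terms are given
by \eqref{eq:pyr}, and so
\[
\mu(h)+\mu(f|_{x_1=0})=b\sum_{I\ni1}(-1)^{n-|I|}V_I(\Gamma_N)
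=b\sum_qm_1(q)\min\Big(1,\frac Nq\Big).
\]
By Lemma \ref{lem:iomdin}, the continuous function
\[
N\longmapsto\sum_q\big(p_{f,x_1}(q)-m_1(q)\big)\min\Big(1,\frac Nq\Big)
\]
vanishes on a dense subset of $\RR_{>0}$, hence everywhere. Its slope drops by
$(p_{f,x_1}(q)-m_1(q))/q$ at $N=q$, which proves the theorem.
\end{proof}

If $f$ is not convenient, we add high powers of the variables. This creates new
faces, whose intercepts may be large. The next lemma shows that their
contributions cancel.

\begin{lemma}\label{lem:conv}
Let $f$ be a non-degenerate isolated singularity. For every sufficiently large
integer $M$ there are constants $c_j$ such that $f_M=f+\sum_jc_jx_j^M$ is convenient
and non-degenerate, and
\[
m_i(f_M;q)=m_i(f;q)\qquad\text{for all $i$ and all $q\ge2$}.
\]
In particular, $m_i(f;q)\ge0$ for $q\ge2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:generic}, choose the $c_j$ successively so that $f_M$ is
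non-degenerate and contains every monomial $x_j^M$. Take $M$ larger than all the
intercepts of $f$, and so large that $\mu(f_M)=\mu(f)$. Then
$\FF_I(f)\subset\FF_I(f_M)$, and every other face $S\in\FF_I(f_M)$ has a vertex of
the form $Me_j$. Triangulate such an $S$ by lattice simplices that all have $Me_j$ as
a vertex. Then $V(S)$ is a sum of absolute values of integer determinants with one
column equal to $Me_j$, so $M$ divides $V(S)$. Thus
\[
m_i(f_M;q)\equiv m_i(f;q)\pmod M\qquad\text{for all }q .
\]
On the other hand, Theorem \ref{thm:graded} and \eqref{eq:LG} give
$0\le m_i(f_M;q)\le2\mu(f)$ for $q\ge2$. For these $q$ the congruence is therefore an
equality as soon as $M>2\mu(f)+\max_{i,q}|m_i(f;q)|$.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{thm:main}
Let $f:(\CC^n,0)\to(\CC,0)$ be a non-degenerate isolated singularity. Then
\[
\Lo(f)+1=\max\Big(\{2\}\cup\{\,q\ ;\ m_i(q)\ne0\text{ for some }i\,\}\Big).
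\]
If $f$ is not Morse, the set $\{2\}$ can be omitted.
\end{theorem}

\begin{proof}
Replacing $f$ by the germ $f_M$ of Lemma \ref{lem:conv}, with $M$ large, changes
neither side. So we may assume that $f$ is convenient. By Theorem
\ref{thm:graded}, the right side is then $\max(2,Q(f,x_1),\dots,Q(f,x_n))$. If $f$
is not Morse, this equals $\Lo(f)+1$ by Corollary \ref{cor:coord}. If $f$ is Morse,
then $Q(f,x_i)\le\Lo(f)+1=2$ for all $i$, and both sides are $2$. The last
assertion holds because $\Lo(f)+1\ge3$ for a germ which is not Morse.
\end{proof}

For convenient germs the formula has two other useful forms. For real $N>0$, let
$\nu_i(N)$ be the alternating sum of Theorem \ref{thm:K} for the convex hull of
$\Gamma_+(f)$ and $Ne_i+\RR^n_{\ge0}$, that is, the Newton number of this polyhedron.

\begin{corollary}\label{cor:forms}
Let $f$ be a convenient non-degenerate isolated singularity which is not Morse.
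Then $\Lo(f)+1$ is equal to each of the following numbers:
\begin{enumerate}
\item[(a)] the largest intercept $q_i(S)$ of a facet $S$ such that $m_i(q_i(S))\ne0$;
\item[(b)] the least real $N>0$ such that $\nu_1(N)=\dots=\nu_n(N)=\mu(f)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $f$ is convenient, every face in $\FF_I$ lies in a facet, and the two have the
same intercepts on the axes indexed by $I$. This gives (a). By \eqref{eq:pyr},
\[
\mu(f)-\nu_i(N)=\sum_{q>N}m_i(q)\Big(1-\frac Nq\Big).
\]
All the terms are non-negative by Theorem \ref{thm:graded}, and (b) follows.
\end{proof}

Part (a) has the shape of Conjecture \ref{conj}, with the vanishing of $m_i$ in the
role of exceptionality. Part (b) resembles the description of {\L}ojasiewicz
exponents of tuples of ideals by mixed multiplicities in \cite{BA}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polar invariants and mixed volumes}\label{sec:inv}
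%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The function $p_f$ carries the same information as Teissier's Jacobian Newton
polygon, which is read from the discriminant of $(l,f)$ for $l$ generic. In this
section we compute it for every non-degenerate $f$. For plane curves see
\cite{LP}, and for Newton polyhedra of discriminants in a global setting see
\cite{Es}. We first extend Theorem \ref{thm:graded}.

\begin{proposition}\label{prop:section}
Let $f$ be a non-degenerate isolated singularity such that $f|_{x_i=0}$ has an
isolated critical point. Then $p_{f,x_i}(q)=m_i(q)$ for all $q\ge2$.
\end{proposition}

\begin{proof}
Take $i=1$. By Theorem \ref{thm:graded} and Lemma \ref{lem:conv}, it suffices to show
that $p_{f_M,x_1}=p_{f,x_1}$ for large $M$. For large $M$, the numbers $\mu=\mu(f)$
and $\mu'=\mu(f|_{x_1=0})$ are the same for $f$ and $f_M$. By \eqref{eq:LG}, the polar
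quotients of both germs lie in the finite set $E$ of rational numbers in
$(1,\mu+1]$ with denominator at most $\mu'$.

Fix two rational numbers $N=k/b$, with $k\ge2$, in each component of
$\RR_{>0}\setminus E$. The sum in Lemma \ref{lem:iomdin} is an affine function of $N$
on each component. So it is determined by its values at the chosen numbers, and it
determines the weights. These values are given by the Milnor numbers of finitely
many isolated singularities $h$, where we take $c=1$. Replacing $f$ by $f_M$ changes
each $h$ by terms of order at least $M$, which does not affect $\mu(h)$ for large $M$.
\end{proof}

Let $I$ be such that $f^I\ne0$, put $r=|I|-1$, and let $w\in\ZZ^I_{>0}$ be primitive.
Let $d_I(w)$ be the minimum of $\langle w,\cdot\rangle$ on $\Gamma_+(f^I)$, and
$\sigma_w$ the face where it is attained. Let $\Delta_w$ be the simplex spanned by the
$e_j$, $j\in I$, with $w_j=\min w$. Define
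\[
K_I(w)=\sum_{k=0}^{r}\Vol_\ZZ(\underbrace{\sigma_w,\dots,\sigma_w}_{k},
\underbrace{\Delta_w,\dots,\Delta_w}_{r-k}).
\]
Here $\Vol_\ZZ$ is the $r$-dimensional mixed volume for the lattice
$\ZZ^I\cap w^\perp$, normalized to be $1$ on $r$ copies of a unimodular simplex, and
$K_I(w)=1$ if $r=0$. We have $K_I(w)=0$ unless $\dim(\sigma_w+\Delta_w)=r$, which
happens for finitely many $w$.

\begin{theorem}\label{thm:invariants}
Let $f$ be a non-degenerate isolated singularity. Then, for every $q$,
\[
p_f(q)=\sum_{I,\ f^I\ne0}(-1)^{n-|I|}
\sum_{w,\ d_I(w)=q\min w}d_I(w)\,K_I(w),
\]
where $w$ runs over the primitive vectors of $\ZZ^I_{>0}$.
\end{theorem}

\begin{proof}
Both sides vanish for $q<2$, so let $q\ge2$. We turn a generic linear form
$l=\langle a,\cdot\rangle$ into a coordinate by the Cayley trick, in the form used
by Stevens \cite{St}. With two new variables $u$ and $z$, put
\[
F(x,u,z)=f(x)+u\,(z-l(x)).
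\]
This is an isolated singularity. Applying Lemma \ref{lem:generic} repeatedly and
rescaling $z$, we see that $F$ is non-degenerate for a Zariski dense set of vectors
$a$. We choose such an $a$ which is also generic in the sense of Theorem
\ref{thm:teissier}.

The critical points of $F|_{z=0}$ are given by $l=0$ and $\nabla f=ua$, so the origin
is an isolated one. The polar curve of $F$ with respect to $z$ is given by $z=l(x)$
and $\nabla f=ua$. It projects isomorphically onto $P_l$, and on it $F=f$ and $z=l$.
By Proposition \ref{prop:section},
\[
p_f(q)=p_{F,z}(q)=m_z(F;q).
\]

We list the faces $S$ that enter $m_z(F;q)$. Such a face does not lie in the
hyperplane $v_z=0$, and the only exponent of $F$ outside this hyperplane is
$e_u+e_z$. So $S\in\FF_{I\cup\{u,z\}}(F)$ for some $I\ne\emptyset$, and $S$ is a
pyramid with apex $e_u+e_z$ over a face $S'\in\FF_{I\cup\{u\}}(F)$. In particular
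$V(S)=V(S')$. The face $S'$ lies neither in $v_u=0$ nor in $v_u=1$, because its normal
vector is positive. Hence $f^I\ne0$ and
\[
S'=\conv\big(\sigma_w\cup(\Delta_w+e_u)\big)
\]
for a unique primitive $w\in\ZZ^I_{>0}$ with $\dim(\sigma_w+\Delta_w)=r$. The normal
vector of $S$ is $(w,w_u,w_z)$, where
\[
w_u=d_I(w)-\min w,\qquad w_z=\min w .
\]
Conversely, every such $w$ gives a face $S$, since $w_u>0$ when $\ord f\ge2$. The
intercept of $S$ on the $z$-axis is $d_I(w)/\min w$.

Finally, $S'$ has lattice distance $d_I(w)$ from the origin. As $w$ is primitive,
$v_u$ maps the lattice parallel to $S'$ onto $\ZZ$, with kernel $\ZZ^I\cap w^\perp$.
So the normalized volume of $S'$ is
\[
(r+1)\int_0^1\Vol_\ZZ\big((1-t)\sigma_w+t\Delta_w\big)\,dt=K_I(w),
\]
where we expanded the integrand in mixed volumes and used
$\binom rk\int_0^1(1-t)^kt^{r-k}dt=1/(r+1)$. Thus $V(S)=d_I(w)K_I(w)$, and $S$ enters
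$m_z(F;q)$ with the sign $(-1)^{n-|I|}$.
\end{proof}

Summing over $q$ gives the count of Morse points of \cite[Section 3]{DH}, for a
generic linear form on $\CC^n$. Theorem \ref{thm:invariants} also shows that $p_f$
is the same for all non-degenerate germs with a given Newton polyhedron. For the
largest quotient this is the theorem of \cite{Br19}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exceptional facets}\label{sec:ex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We finish by comparing Theorem \ref{thm:main} with Conjecture \ref{conj}. Let $S$ be a
facet which is exceptional with respect to the $i$-th axis, with apex $ke_i+e_j$ and
base $S'$. Then $V(S)=V(S')$ and $q_i(S)=q_i(S')$, so the terms of $S$ and $S'$ in
\eqref{eq:m} cancel. For plane curves there is no other cancellation.

\begin{example}
Let $n=2$ and let $f$ be convenient. Let $(p,0)$ be the vertex on the first axis, and
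$(j,k)$ the adjacent vertex. Then $m_1(p)=pk-p$, which is zero exactly when the edge
joining them is exceptional with respect to the first axis. Every other compact
edge $S$ has $m_1(q_1(S))=V(S)>0$.
\end{example}

In four variables a non-exceptional facet can cancel as well.

\begin{example}\label{ex:large}
Let $N\ge4$, and let $f$ be a non-degenerate linear combination, with general
coefficients, of
\[
x_1^2x_3,\quad x_2^2x_3,\quad x_1^2x_4,\quad x_2^2x_4,\quad x_3^3,\quad x_4^3,\quad
x_1^N,\quad x_2^N .
\]
The six cubic monomials span a facet $S_0$ with intercepts $(3,3,3,3)$. The first four
monomials and the last two span a triangular prism $S_1$, which is a facet with
intercepts $(N,N,\frac N{N-2},\frac N{N-2})$. The cones over $S_0$ and $S_1$ are the two
parts into which the hyperplane $v_1+v_2=2(v_3+v_4)$ cuts the orthant, so there is no
other facet. The faces in $\FF_I$ with $1\in I$ have the following volumes.
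\[
\begin{array}{c|cccccc}
I&1&12&13,\ 14&134&123,\ 124&1234\\ \hline
(-1)^{4-|I|}&-&+&+&-&-&+\\
V(S_1\cap\RR^I)&N&N^2&N&N&N(N+2)&N(N+4)\\
V(S_0\cap\RR^I)&&&6&24&12&60
\end{array}
\]
Hence
\[
m_1(N)=-N+N^2+2N-N-2N(N+2)+N(N+4)=0,\qquad m_1(3)=24,
\]
and $m_2(N)=0$ by symmetry. Theorem \ref{thm:main} gives $\Lo(f)=2$.

This value can be checked directly. The cubic part of $f$ has an isolated critical
point for general coefficients, because this is so for
$x_3(x_1^2+x_2^2)+x_4(x_1^2-x_2^2)+x_3^3+2x_4^3$.

The facet $S_1$ is not a pyramid, so it is not exceptional, and Conjecture \ref{conj}
predicts $\Lo(f)=N-1$. Facets of this shape appear, under the name of $B_2$-facets, in
the work of Esterov, Lemahieu and Takeuchi on the monodromy conjecture \cite{ELT}.
\end{example}

The conjectured value is not a lower bound, by Example \ref{ex:large}. It is not an
upper bound either.

\begin{example}\label{ex:small}
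For $N\ge7$ let
\begin{align*}
f&=x_1^N+x_1^2x_2^2+x_3x_4+x_2^3x_3+x_2^3x_4\\
&=x_1^N+x_1^2x_2^2-x_2^6+(x_3+x_2^3)(x_4+x_2^3).
\end{align*}
The second expression shows that the critical point is isolated. Call $A,B,C,D,E$ the
exponents in the first expression, in the order written. Up to a scalar, their only
linear relation is
\[
\tfrac6N\,A+D+E=3B+C .
\]
It involves all five points, and its two sides have different sums of coefficients.
So the exponents on any compact face are linearly independent, and $f$ is
non-degenerate.

A linear function equal to $1$ at $A$ and $B$ is larger than $1$ at $3e_2$. So no
compact face contains $A$, $B$ and one of $D$, $E$. The linear function equal to $1$ at
$A,C,D,E$ is smaller than $1$ at $B$. It follows that the sets $\FF_I$ contain four
faces in all:
\[
\begin{array}{c|cccc}
I&1&12&234&1234\\ \hline
\text{face}&A&AB&CDE&BCDE\\
\text{intercepts}&N&(N,\frac{2N}{N-2})&(6,2,2)&(3,6,2,2)\\
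V&N&2N&6&12
\end{array}
\]
Thus $m_1(N)=2N-N\ne0$, and $\Lo(f)=N-1$. The inequality $\Lo(f)\ge N-1$ is also seen
by restricting $\nabla f$ to the $x_1$-axis.

The only facet is $BCDE$. It is not exceptional: the first coordinate equals $2$ at
$B$, and each of the other coordinates is non-zero at two or more vertices. So
Conjecture \ref{conj} predicts $\Lo(f)=5$. This facet does not depend on $N$. Hence
the facets alone do not determine $\Lo(f)$, even when one of them is
non-exceptional, and the faces of lower dimension in \eqref{eq:m} are needed.
\end{example}

\begin{corollary}
For every $n\ge4$, the difference between $\Lo(f)$ and the value predicted by
Conjecture \ref{conj} is unbounded from above and from below.
\end{corollary}

\begin{proof}
Add $x_5^3+\dots+x_n^3$ to the germs of Examples \ref{ex:large} and \ref{ex:small}.
They remain non-degenerate, and their {\L}ojasiewicz exponents, being at least $2$, do
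not change. The new facets are the convex hulls of the old ones with
$3e_5,\dots,3e_n$. They are non-exceptional, and their additional intercepts equal
$3$. So the predicted values do not change either, and the differences are $3-N$ and
$N-6$.
\end{proof}

\end{document}
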